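# The mean-field bound for random optimization on graphs of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study optimization problems whose constraints sit on a linear number of random edges of a regular host graph of large degree. A complete host gives the mean-field model. For a class of problems that includes independent sets, cuts, colourings and spin glasses, we prove that the complete graph is asymptotically the worst host, at every density and temperature. A sequence of hosts has the mean-field limit throughout this class if and only if its maximum cuts contain a fraction $1/2+o(1)$ of the edges. No expansion, girth or symmetry is assumed. For vertex-transitive hosts the inequality holds for every interaction. The method also shows that the maximum cut of a sparse random graph is given by the ground state of the spin glass on that graph. For random regular graphs, this is the antiferromagnetic half of a conjecture of Zdeborová and Boettcher.

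## 1. Introduction

Let $\mathcal H$ be a $\Delta$-regular graph on $n$ vertices, called the *host*. Choose $\lfloor cn\rfloor$ of its edges independently at random. On the chosen edges, look for the largest independent set, the largest cut, or the colouring with the fewest monochromatic edges. When the host is complete, this is the mean-field model. We ask what that model says about other hosts as $\Delta\to\infty$.

**An example of channel assignment.** Each of $n$ transmitters is within range of $\Delta$ others, but because of fading only a few random pairs interfere. We wish to give each transmitter one of $q$ channels, with as few conflicts as possible. If the geometry is unknown, it is natural to calculate as though all pairs were in range, keeping the number of interfering pairs fixed. Theorem 1 says that, to first order, this never underestimates the number of conflicts. It also says for which geometries the calculation is exact.

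The chosen edges have the same local weak limit, a Poisson branching tree, for every host. This is the setting of the objective method [1, 2]. For edge cover, Khandwawala and Sundaresan [18] proved endogeny, so that the optimal solution on the limit tree can be approximated by a local rule. Such a rule runs equally well on any host. For the minimum spanning tree, the mean-field constant is known to hold for a wide class of regular hosts [7].

That route is closed for the problems above. Local rules can fall short of the optimum [14], and bipartite hosts show that the limit tree does not determine it. It is therefore not evident that a general host does even as well as the complete graph. The interpolation method [6, 11, 13, 15] handles hosts whose nontrivial eigenvalues are $o(\Delta)$. It also handles hosts built from large dense blocks, as in the Kac limit [12] and in spatial coupling [16]. The hypercube and high-dimensional tori are of neither kind. Without disorder, mean-field theory on general graphs of large degree was established in [4].

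A related question is whether randomly relabelling the colours along each edge changes the optimum. Krzakala and Zdeborová [19] predicted that it does not; see also [9]. Zdeborová and Boettcher [24] conjectured that, on random regular graphs, the ground state energy of the $\pm1$ Ising model at zero magnetization is independent of the fraction of antiferromagnetic edges. The corresponding asymptotics for cuts at large degree are in [10], and maximum cuts are compared with maximum bisections in [3].

We treat both questions with one inequality. We start from a solution of a very large mean-field instance and gradually exchange its constraints for constraints on many copies of the host, while the instance stays nearly random. This requires (1) a description of the conditional law of a batch of constraints by bounded vertex labels, (2) a proof that such labels cannot become correlated with the geometry, and (3) a comparison of the information carried by old and new constraints. Step (1) uses spectral regularity [22]. Step (2) uses Marton's inequality [20] and a reflection argument. Step (3) uses a form of the pinning idea of [8, 21].

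We close with two related results for Gaussian models. Ho [17] compares systems of sizes $n$ and $kn$ without assuming convexity. Bates and Sohn [5] bound balanced multi-species models by single-species ones, which parallels a step in Section 7.1. We do not use either result.

## 2. Main results

Fix a finite set $S$, an integer $r\ge2$, constants $c,B>0$ and a field $\psi_0:S\to\mathbf R$. Let $V$ be a set of $n$ sites. A *constraint* $a=(\psi;x_1,\dots,x_r)$ consists of a function $\psi:S^r\to[-B,B]$ and $r$ sites. We put $a(\sigma)=\psi(\sigma_{x_1},\dots,\sigma_{x_r})$ for $\sigma\in S^V$.

A *model* is a finitely supported law $\mu$ on constraints. An instance $G$ is a list of $\lfloor cn\rfloor$ independent draws from $\mu$. Define
$$\mathrm{val}(\sigma,G)=\sum_x\psi_0(\sigma_x)+\sum_{a\in G}a(\sigma),\qquad Z(G)=\sum_\sigma e^{\mathrm{val}(\sigma,G)},\qquad F(\mu)=\frac1n\mathrm E\log Z(G).$$

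An *interaction* is a finitely supported law for $\psi$, to be drawn independently of the sites. For $r=2$, write $F(\mathcal H)$ for the free energy when $(x_1,x_2)$ is a uniform directed edge of $\mathcal H$. Write $F_n$ for the free energy when the sites are independent and uniform, and put $F_\infty=\limsup_n F_n$.

Call an interaction *repulsive* if the following holds for some constant $b_0$. The function $f=1-e^{\psi-b_0}$ satisfies $|f|<1$, and for each $p\ge1$ the form
$$\mathcal Q_p(\rho_1,\dots,\rho_r)=\mathrm E\int\prod_{j=1}^pf(s_1^j,\dots,s_r^j)\,\rho_1(ds_1)\cdots\rho_r(ds_r)$$
on probability measures on $S^p$ satisfies
$$\mathcal Q_p(\rho_1,\dots,\rho_r)\le\frac1r\sum_i\mathcal Q_p(\rho_i,\dots,\rho_i).\tag{1}$$
This is a version of the usual condition for interpolation [13]. Three examples, for any $\beta>0$, are:

- independent sets: $S=\{0,1\}$, $\psi_0(s)=\beta s$, $\psi(s,t)=-2\beta st$;
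- colourings and cuts: $S=[q]$, $\psi(s,t)=-\beta\mathbf 1\{s=t\}$;
- the spin glass: $S=\{\pm1\}$, $\psi(s,t)=\pm\beta st$ with a fair sign.

In each case $\mathcal Q_p$ is a positive semidefinite bilinear form, which gives (1).

**Theorem 1.** *Let $\mathcal H_j$ be regular graphs with degrees tending to infinity.*

*(a) For every repulsive interaction and every $c$, we have $\liminf_jF(\mathcal H_j)\ge F_\infty$.*

*(b) We have $F(\mathcal H_j)\to F_\infty$ for all repulsive interactions and all $c$ if and only if the maximum cut of $\mathcal H_j$ contains a fraction $1/2+o(1)$ of its edges.*

The condition in (b) holds whenever the least eigenvalue is $-o(\Delta)$. Examples are the distance-two graph of the hypercube and Hamming graphs over growing alphabets.

**Theorem 2.** *If the $\mathcal H_j$ are also vertex-transitive, then $\liminf_jF(\mathcal H_j)\ge F_\infty$ for every interaction.*

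**Theorem 3.** *Take either $\lfloor cn\rfloor$ independent uniform edges on $n$ vertices, or a uniform $d$-regular graph. Independently give each edge $xy$ a permutation $\pi$ of $[q]$, uniform with probability $t$ and the identity otherwise. Give it the constraint $-\beta\mathbf 1\{\sigma_x=\pi\sigma_y\}$, and let $\psi_0=0$. Then $n^{-1}\mathrm E\log Z$ has a limit that does not depend on $t\in[0,1]$. The limit is unchanged if $Z$ is restricted to configurations whose $q$ classes differ in size by at most one.*

If $\psi_0$ and $\psi$ are multiplied by $\beta$, then $F/\beta$ is within $\beta^{-1}\log|S|$ of the expected optimum per site. The conclusions therefore also hold for the independence ratio, the maximum cut and the other optima above. For $q=2$, Theorem 3 proves the conjecture of [24] for antiferromagnetic fractions in $[1/2,1]$.

We now state the inequality behind these results. A model is *$\eta$-diffuse* if, with the arguments put in random order, $x_1$ is uniform on $V$ and
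$$\mathrm P(x_2=y\mid x_1=x)\le\eta\quad\text{for all }x,y.$$
A $\Delta$-regular host gives $\eta=1/\Delta$.

A *literal* is a pair $\ell=(x,\pi)$, where the *frame* $\pi$ is a permutation of $S$. Put $\sigma(\ell)=\pi(\sigma_x)$, and identify $x$ with $(x,\mathrm{id})$. A *symmetry* is a permutation of the literals of the form $\gamma(x,\pi)=(x',\pi\theta_x)$, where $x\mapsto x'$ permutes $V$ and each $\theta_x$ preserves $\psi_0$. It sends $a$ to the constraint
$$(\gamma a)(\sigma)=\psi(\sigma(\gamma x_1),\dots,\sigma(\gamma x_r)).$$

Let $\Gamma$ be a group of symmetries preserving $\mu$, possibly trivial. The *mean-field version* $\mu^{\Gamma,k}$ is the model on $V\times[k]$ with random constraint
$$\psi\big(\sigma(\gamma_1x_1,b_1),\dots,\sigma(\gamma_rx_r,b_r)\big),$$
where $a\sim\mu$ and the $(\gamma_i,b_i)$ are independent and uniform on $\Gamma\times[k]$.

**Theorem 4.** *For every $\varepsilon>0$ there is $\eta>0$ such that, for every $\eta$-diffuse $\mu$ and every such $\Gamma$,*
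$$F(\mu)\ge\limsup_{k\to\infty}F(\mu^{\Gamma,k})-\varepsilon.$$

## 3. Transferring a solution

### 3.1. Templates

Put $N=nk$. Let $L$ be the set of literals on $V$, and let $U=L\times[k]$. A *fibre* is a set $O\times[k]$, where $O$ is an orbit of $\Gamma$ in $L$. A *change of frame* is a map $(x,\pi)\mapsto(x,\pi'\pi)$. It commutes with all symmetries.

Reordering the arguments of a constraint, or changing their frames, leaves its value unchanged if $\psi$ is adjusted accordingly. We may assume that the order under $\mu$ is already uniformly random. Applying independent uniform changes of frame gives a random *template* $a=(\psi;\ell_1,\dots,\ell_r)$ in which each $\ell_i$ is uniform on $L$. We keep the letter $\mu$ for its law.

Let $\mathcal A$ be the set of tuples $e=(a,u_1,\dots,u_r)$ with $u_i$ in the fibre of $\ell_i$. We regard $e$ as the constraint $\psi(\sigma(u_1),\dots,\sigma(u_r))$. Let $Q$ be the law on $\mathcal A$ under which $a\sim\mu$ and the $u_i$ are independent and uniform in their fibres. It represents $\mu^{\Gamma,k}$. We write $\langle g\rangle=\int g\,dQ$.

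### 3.2. Relative entropy

Each object has a reference law: uniform for configurations, $Q$ for elements of $\mathcal A$, $\mu$ for constraints on $V$, and the product law for tuples. Write $\mathrm{KL}(A)$ for the relative entropy of $A$ with respect to its reference law. Write $\mathrm{KL}(A\mid D)$ for the expected relative entropy of its conditional law. With $\mathrm I$ for mutual information and $\mathrm H$ for entropy,
$$\mathrm{KL}(A,D)=\mathrm{KL}(D)+\mathrm{KL}(A\mid D),\qquad \mathrm{KL}(A\mid D,M)=\mathrm{KL}(A\mid D)+\mathrm I(A;M\mid D).\tag{2}$$

We also use Marton's inequality [20]. A law with relative entropy $\kappa$ with respect to a product of $m$ measures can be coupled with that product so that the expected number of differing coordinates is at most $\sqrt{m\kappa/2}$.

The *degree* of a site is the number of its occurrences in the constraints.

**Theorem 5.** *Given $\varepsilon>0$, $A<\infty$ and an integer $d\ge1$, there is $\eta>0$ with the following property. Let $\mu$ be $\eta$-diffuse and preserved by $\Gamma$, and let $k$ be sufficiently large in terms of $\mu$ and $\Gamma$. Let $(\sigma,G)$ be any random element of $S^{V\times[k]}\times\mathcal A^{\lfloor cN\rfloor}$ with $\mathrm{KL}(\sigma,G)\le AN$. Then there are a random configuration $\tilde\sigma$ on $V$ and a random list $\tilde G$ of $\lfloor cn\rfloor$ constraints such that:*

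*(a) $\mathrm{KL}(\tilde G)/n\le \mathrm{KL}(G)/N+\varepsilon$ and $\mathrm{KL}(\tilde\sigma,\tilde G)/n\le\mathrm{KL}(\sigma,G)/N+\varepsilon$.*

*(b) The expected values per site of the two pairs differ by at most $\varepsilon$. So do the expected fractions of sites of degree $d$.*

*(c) If $\Gamma$ contains all simultaneous permutations of the spin values, then the empirical law of $\tilde\sigma$ is within $\varepsilon$ of uniform in expected total variation.*

*Proof of Theorem 4.* Let $G$ have its reference law, and let $\sigma$ be drawn with probability $e^{\mathrm{val}(\sigma,G)}/Z(G)$. Then $\mathrm{KL}(G)=0$ and $\mathrm{KL}(\sigma,G)\le N\log|S|$. Apply Theorem 5. The Gibbs variational principle gives
$$\mathrm E\log Z(\tilde G)\ge \mathrm E\,\mathrm{val}(\tilde\sigma,\tilde G)+n\log|S|-\mathrm{KL}(\tilde\sigma,\tilde G)+\mathrm{KL}(\tilde G).\tag{3}$$
The corresponding relation for $(\sigma,G)$ is an equality. Hence the right side of (3) is at least $n(F(\mu^{\Gamma,k})-2\varepsilon)$. Since $\mathrm{KL}(\tilde G)\le\varepsilon n$, Marton's inequality bounds the left side by $n(F(\mu)+B\sqrt{2c\varepsilon})$. ∎

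Sections 4–6 prove Theorem 5.

## 4. Mirror couplings

### 4.1. Conventions

If Theorem 5 fails, there is a sequence of counterexamples, indexed by $j$, with
$$\eta\to0,\qquad \frac{\log k}{n+|\operatorname{supp}\mu|}\to\infty.$$
Since $\eta\ge1/n$, we also have $n\to\infty$. We suppress $j$, and take all limits, including those implicit in $o(\cdot)$, along a fixed nonprincipal ultrafilter. Constants, compact metric spaces and continuous functions on those spaces never depend on $j$. We will construct pairs that satisfy (a)–(c) in the limit with arbitrarily small error, which is a contradiction.

By the choice of $k$, a family of points of a compact metric space indexed by fibres or templates can be *rounded*. That is, it can be replaced, with uniform error $o(1)$, by one of at most $\sqrt k$ deterministic families.

A finite-valued random variable $M$, possibly on an extension of the probability space, is *small* if $\mathrm H(M)=o(N)$.

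**Lemma 1.** *Given small variables $M^1,M^2,\dots$, there is a small variable that determines each $M^i$ for a set of indices $j$ in the ultrafilter.*

*Proof.* At index $j$, keep $(M^1,\dots,M^i)$ for the largest $i\le j$ with $\mathrm H(M^1,\dots,M^i)\le N/i$. This $i$ tends to infinity. ∎

Consequently, a bounded limiting quantity that increases when $M$ is refined attains its supremum over small $M$.

### 4.2. Placements and slots

A *placement* $\phi$ is a uniform element of the group of permutations of $U$ that preserve every fibre and commute with changes of frame. The map $\sigma\mapsto\sigma\circ\phi$ is a bijection of configurations, and it preserves the field term.

A *slot* is a triple $(a,\gamma,b)$, with $a\sim\mu$ and an independent uniform $(\gamma,b)\in\Gamma\times[k]$. It lies in *copy* $b$, and represents the constraint
$$\big(a,\phi(\gamma\ell_1,b),\dots,\phi(\gamma\ell_r,b)\big)\in\mathcal A.$$
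Given $\phi$, write $\langle g\rangle_b$ for the mean of $g$ over slots in copy $b$, and put $\langle g\rangle_\phi=\operatorname{avg}_b\langle g\rangle_b$. Let $Q_0$ be the law of the represented constraint when $\phi$ is the identity.

A *sample* is a triple $X=(\omega,\phi,z)$ with independent components. Here $z$ is a list of $O(N)$ independent slots, and $\omega$ holds $(\sigma,G)$ and auxiliary randomness. We will repeatedly enlarge $\omega$ and $z$ by independent variables. In this way a variable on an extension can be made a function of $X$.

A *mirror* pairs the copies, $b\leftrightarrow\bar b$, and chooses elements $\gamma_b\in\Gamma$ with $\gamma_{\bar b}=\gamma_b^{-1}$. If $k$ is odd, one copy is left alone. The mirror defines an involution $\tau(\ell,b)=(\gamma_b\ell,\bar b)$ of $U$. This is a product of commuting involutions in the placement group, each exchanging the literals of two sites. A *move* does one of two things:

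- it composes $\phi$ on the right with one of these involutions;
- it replaces one slot $(a,\gamma,b)$ by $(a,\gamma_b\gamma,\bar b)$.

There are $O(N)$ moves. They are commuting involutions, and they preserve the law of $X$. Making all of them replaces $\phi$ by $\phi\tau$ and leaves every represented constraint unchanged.

**Definition.** A *mirror coupling* consists of a deterministic mirror and a coupling $(X,X')$ of two samples, in which $X'$ arises from $X$ by making all moves outside a random set of expected size $o(N)$. For a function $Y$ of the sample, write $Y'=Y(X')$.

The set of omitted moves is a small variable, and $\phi'=\phi\tau$ outside $o(N)$ literals in expectation. Let $t_x$ count the slots meeting site $x$. Then $\mathrm E\sum t_x^2=O(N)$, so Cauchy–Schwarz shows that
$$\text{a random set of }o(N)\text{ sites meets }o(N)\text{ slots, in expectation.}\tag{4}$$
In particular, all but $o(N)$ slots represent the same constraint in $X$ and $X'$.

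**Lemma 2.** *For every mirror and every small function $M$ of $X$, there is a mirror coupling with $M'=M$.*

*Proof.* Identify sets of moves with $(\mathbf Z/2)^m$, where $m=O(N)$, and let $\mathbf 1$ be the set of all moves. Condition on a sample $X^0$. The sets $A_v=\{g:M(gX^0)=v\}$ partition the cube. Choose $v$ with probability $p_v=2^{-m}|A_v|$.

The uniform laws on $A_v$ and on $\mathbf 1+A_v$ both have relative entropy $\log(1/p_v)$. By two uses of Marton's inequality, we can couple draws $g$ and $\hat g$ from them at expected distance at most $\sqrt{2m\log(1/p_v)}$.

Put $X=gX^0$ and $X'=(\mathbf 1+\hat g)X^0$. Both $g$ and $\mathbf 1+\hat g$ are uniform on the cube, and both lie in $A_v$. The omitted set $g+\hat g$ has expected size at most $\sqrt{2m\mathrm H(M)}=o(N)$. ∎

### 4.3. Stable labellings

A *labelling* is a map $Y$ from $U$ to a compact metric space, depending on $X$. It is *stable* if, for every mirror coupling, there are random isometries $R_u$ of that space, constant on each fibre, with
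$$\operatorname{avg}_u\mathrm E\operatorname{dist}(Y'_u,R_uY_u)\to0.$$
For example, $\sigma$ is stable. A pair of stable labellings is stable, and stability persists when the sample is enlarged.

A *simple kernel* is a random function on $\mathcal A$ of the form
$$g(a,u_1,\dots,u_r)=w(C_a,Y_{u_1},\dots,Y_{u_r}).$$
Here $Y$ is a labelling, the $C_a$ are arbitrary random points of a compact metric space, and $w$ is continuous. By the Stone–Weierstrass theorem, $g$ is uniformly approximable by finite linear combinations of products $f_0(C_a)\prod_if_i(Y_{u_i})$, with each $f_i$ continuous and bounded by one.

The next lemma says that stable labels cannot distinguish slots from mean-field constraints.

**Lemma 3.** *If $g$ is a simple kernel with stable labels, then $\operatorname{avg}_b\mathrm E|\langle g\rangle_b-\langle g\rangle|\to0$.*

We use two further lemmas. For a continuous $f$, let $\tilde f(u)$ be $f(Y_u)$ minus its average over the fibre of $u$.

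**Lemma 4.** *If $Y$ is stable and the random function $y:U\to[-1,1]$ is a small variable, then $\mathrm E|\operatorname{avg}_u\tilde f(\phi u)y(u)|\to0$.*

**Lemma 5.** *Let $s$ on $\mathcal A$ and $g_2,\dots,g_r$ on $U$ be random functions bounded by one. Let $y(u)$ be the mean of $s(e)\prod_{i\ge2}g_i(u_i)$ given $u_1=u$, under either $Q$ or $Q_0$. There are a small $M$ and a function $\hat y:U\to[-1,1]$, determined by $(s,M)$, with $\operatorname{avg}_u\mathrm E|y(u)-\hat y(u)|\to0$. The same holds with any other index in place of $1$.*

*Proof of Lemma 3.* We may take $g=f_0(C_a)\prod_if_i(Y_{u_i})$. Let $s_b$ be the sign of $\langle g\rangle_b-\langle g\rangle$. After rounding $C$, the family $s=(s_bf_0(C_a))$ is small, because $k=o(N)$.

Replacing each $f_i(Y_u)$ by its fibre average turns $\langle g\rangle_b$ into $\langle g\rangle$. Make these replacements one at a time. The $i$th changes $\operatorname{avg}_bs_b\langle g\rangle_b$ by $\operatorname{avg}_u\tilde f_i(\phi u)y(u)$, where $y$ has the form in Lemma 5 for $Q_0$. Thus $y$ is close to a small variable, and Lemma 4 applies. ∎

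*Proof of Lemma 4.* Let $M$ consist of $y$ and the average in the statement, rounded to a multiple of $1/N$. Given a mirror $\tau$, take a coupling with $M'=M$. Stability gives
$$\mathrm E\big|\operatorname{avg}_u\tilde f(\phi u)y(u)\big|\le\mathrm E\max_R\big|\operatorname{avg}_u\tilde f_R(\phi\tau u)y(u)\big|+o(1).\tag{5}$$
Here $\tilde f_R$ is formed from the labels $R_uY_u$, and $R$ ranges over at most $\sqrt k$ rounded families of isometries.

The expectation on the right does not involve the coupling. Fix $X$ and $R$, and choose the mirror uniformly. The average is then $k^{-1}\sum_b\chi_b$, where $\chi_b$ is a bounded function of $(\gamma_b,\bar b)$. This function has mean zero under the uniform law on $\Gamma\times[k]$. For distinct $b$, two such pairs are within $O(1/k)$ of independent and uniform in total variation.

The average therefore has second moment $O(1/k)$, and the expected maximum over $R$ is $O(k^{-1/4})$. Some deterministic mirror achieves this bound. Use it in (5). ∎

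*Proof of Lemma 5.* Given $u_1$, two independent draws share a site among their last $r-1$ literals with probability at most $\eta'=r^2\max(\eta,1/k)$. Choose $p\to0$ with $\eta'/p^{2r}\to0$. Round the $g_i$ to multiples of $p$, which changes $y$ by $O(p)$.

Keep each site independently with probability $p$. Let $M$ record the kept sites and the values of the $g_i$ at their literals. Then $\mathrm H(M)=O(Np\log(1/p))=o(N)$.

Estimate $y(u)$ from the constraints whose last $r-1$ literals are at kept sites, weighting each by the inverse probability of that event. The estimate is unbiased, and its variance is at most $\eta'/p^{2r}$. Truncate it to $[-1,1]$. ∎

### 4.4. Posterior laws

Let $D$ be a function of $X$ that includes $\phi$. Call $D$ *stable* if, in every mirror coupling, $D$ and $D'$ determine each other given some small variable.

Let $W=w(C_a,Y_{u_1},\dots,Y_{u_r})$ be a simple kernel. Take a dense sequence $(f^i)$ in the unit ball of continuous functions on the label space, and put $\|\rho\|^2=\sum_i2^{-i}\rho(f^i)^2$. On probability measures, this norm and the Wasserstein distance are uniformly equivalent, by compactness. Define
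$$\mathcal V(D)=\sup_{M\text{ small}}\lim\operatorname{avg}_u\mathrm E\|\mathrm{Law}(Y_u\mid D,M)\|^2.$$

By Lemma 1, some $M$ attains the supremum. We may include in $M$ a rounding $\hat C$ of $C$. Only the joint law of $(M,Y,C,D)$ matters, so *we generate $M$ from $(Y,C,D)$ and fresh randomness*. Put
$$\nu_u=\mathrm{Law}(Y_u\mid D,M),\qquad p(e)=\int w(\hat C_a,y_1,\dots,y_r)\prod_i\nu_{u_i}(dy_i).\tag{6}$$
Then $p$ is a simple kernel with labels $\nu$, where measures carry the Wasserstein distance.

**Lemma 6.** *(a) If $Y$ and $D$ are stable, so is $\nu$.*

*(b) There is a nondecreasing function $\varrho$, depending only on $w$, with $\varrho(0+)=0$, such that for every $D_1$ that includes $D$,*
$$\lim\mathrm E\big\langle|\mathrm E[W\mid D_1,M]-p|\big\rangle\le\varrho\big(\mathcal V(D_1)-\mathcal V(D)\big).$$
*The same holds with $\langle\cdot\rangle_\phi$ in place of $\langle\cdot\rangle$.*

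*Proof.* Orthogonality of martingale increments gives, for every small $M_1$,
$$\lim\operatorname{avg}_u\mathrm E\|\mathrm{Law}(Y_u\mid D_1,M,M_1)-\nu_u\|^2\le\mathcal V(D_1)-\mathcal V(D).\tag{7}$$

(a) Let $\mathcal F$ be generated by $D$, $M$, $M'$, the small variable relating $D$ to $D'$, and a rounding of the isometries $R$ for $Y$. By (7) with $D_1=D$, the law of $Y_u$ given $\mathcal F$ is close to $\nu_u$ on average. Likewise, the law of $Y'_u$ given $\mathcal F$ is close to $\nu'_u$. Since $Y'_u$ is close to $R_uY_u$, the measure $\nu_u'$ is close to the image of $\nu_u$ under $R_u$. Taking this image is a Wasserstein isometry.

(b) By uniform approximation, it suffices to treat a product $\prod_if_i(Y_{u_i})$ with factors from the dense sequence. Multiply the difference in (b) by its sign $s(e)$, which is determined by $(D_1,M)$. The conditional expectation can then be dropped.

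Replace the factors $f_i(Y_{u_i})$ by $\nu_{u_i}(f_i)$ one at a time. Each replacement contributes
$$\mathrm E\operatorname{avg}_u\big(f_i(Y_u)-\nu_u(f_i)\big)y(u).$$
By Lemma 5, applied after composing with $\phi$ in the case of slots, $y$ is close to a bounded function of $(D_1,M,M_1)$ for some small $M_1$. Condition on these variables and use (7). ∎

## 5. Completing the lower bound

A *stage* consists of a sample, a list of *old constraints* determined by $\omega$, and a bit $\xi_i$ for each slot, determined by $X$. Slots with $\xi_i=1$ are *accepted*. The current instance consists of the old constraints and the constraints represented by accepted slots. The configuration is always $\sigma$.

The *data* $D$ consist of $\phi$, the slots, the bits and the old constraints. The reference laws of $\phi$ and the slots are their actual laws. The bits have reference law Bernoulli$(1/J)$, for an integer $J$ fixed below.

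A stage is *stable* if the expected number of bits that change is $o(N)$ in every mirror coupling. The omitted moves and the set of changed bits then form a small variable. Hence $D$ is stable, and it remains so if we add $\sigma$ or leave out old constraints or slots.

A *window* is a final segment $e_1,\dots,e_m$ of the old constraints. Let $D^-$ be the rest of the data, and put
$$P=(\sigma,D^-),\qquad\kappa_i=\mathrm{KL}(e_i\mid P,e_{<i}).$$
If the window is exchangeable given $P$, then $\kappa_i$ is nondecreasing by (2).

**Lemma 7.** *Given $\varepsilon>0$ and $K<\infty$, there are $\zeta,\delta_0>0$ and $J$ with the following property. Suppose that a stable stage has a window, exchangeable given $P$, with*
$$\delta=\lim m/N\in(0,\delta_0],\qquad\lim\kappa_m\le K,\qquad\lim(\kappa_m-\kappa_1)\le\zeta.$$
*Then the window can be replaced by $Jm$ new slots and bits, giving a stable stage for which, in the limit:*

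*(a) $\mathrm{KL}(D)/N$ and $\mathrm{KL}(\sigma,D)/N$ increase by at most $\varepsilon\delta$;*

*(b) the expected value per site and the expected fraction of sites of degree $d$ change by at most $\varepsilon\delta$;*

*(c) the number $m_b$ of newly accepted slots in copy $b$ satisfies $\operatorname{avg}_b\mathrm E|m_b/n-\delta|\le\varepsilon\delta$.*

*Proof of Theorem 5.* Fix a new $\varepsilon\in(0,1/2)$ and put $K=(A+c)/\varepsilon$. Take $\zeta,\delta_0,J$ from Lemma 7, with $\delta_0\le\varepsilon$. Begin with no slots and with $G$ as the old list. Repeat the following steps.

1. Shuffle the old list, adding the permutation to $\omega$. Let $\kappa(x)$ be the limiting relative entropy of entry $\lceil xN\rceil$, given $\sigma$, the earlier entries, $\phi$, the slots and the bits. It is nondecreasing.
2. Let $x^*$ be the supremum of zero and those $x$ with $\kappa(x)\le K$. Discard the entries beyond $x^*N$. If $x^*\le\delta_0$, discard the rest and stop.
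3. Otherwise put $x_i=x^*-\delta_0\varepsilon^i$. For some $0\le i<\lceil K/\zeta\rceil$ we have $\kappa(x_{i+1})-\kappa(x_i)\le\zeta$. Discard the entries beyond $\lceil x_{i+1}N\rceil$, and apply Lemma 7 to the entries from $\lceil x_iN\rceil$ onwards.

The window lengths are bounded below by a constant times $N$, so the procedure stops after boundedly many rounds. Shuffling and discarding increase neither relative entropy. The exchanges increase each by at most $\varepsilon cN+o(N)$ in total.

Discarding $xN$ entries beyond $x^*N$ lowers $\mathrm{KL}(\sigma,D)$ by at least $KxN-o(N)$. As this quantity is nonnegative, such discards total at most $\varepsilon N+o(N)$. The other discards total at most $(2\varepsilon c+\delta_0)N+o(N)$. Hence the two statistics in (b) change by $O(\varepsilon)$. At the end, a uniformly chosen copy contains a number of accepted slots that differs from $cn$ by $O(\varepsilon n)$ in expectation.

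Choose such a copy $b$. Let $\tilde\sigma$ be the restriction of $\sigma\circ\phi$ to it. Let $\tilde G$ list the constraints $\gamma a$ from its accepted slots, truncated or padded with independent constraints to length $\lfloor cn\rfloor$. Part (b) follows by averaging over $b$.

Given $(\phi,z)$, the reference law of $(\sigma\circ\phi,\xi)$ is a product over copies. Relative entropy with respect to a product is at least the sum of the marginal relative entropies. The average copy therefore carries at most $\mathrm{KL}(D)/k$ in its bits, and at most $\mathrm{KL}(\sigma,D)/k$ in its spins and bits. Our construction sends the reference law to the reference law, so data processing gives (a).

For (c), apply Lemma 4 with $Y=\sigma$ and $f$ the indicator of one spin value. Every fibre average is $1/|S|$. Let $y$ vanish off the literals with identity frame. On those literals in copy $b$, let it equal the sign of that copy's excess of the spin value. This $y$ is small, so the expected excess is $o(n)$. ∎

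## 6. Exchanging a window

We now prove Lemma 7. Put $\Phi(x)=x\log x-x+1$. For $p>0$,
$$\Phi(x)\ge x\log p-p+1.\tag{8}$$
For a large constant $T$, set
$$\alpha=(\log T)^{-2},\qquad\varepsilon_1=2\alpha\log T+\frac{K\log(1/\alpha)}{\log T},\qquad\zeta=\alpha^2/9.$$
We have $\varepsilon_1\to0$ as $T\to\infty$, so it suffices to obtain errors $O(\varepsilon_1\delta)$, with constants depending only on $r$ and $B$.

Let $\Phi_J(x)$ be $J$ times the relative entropy of Bernoulli$(x/J)$ with respect to Bernoulli$(1/J)$. Choose $J\ge2T$ so that $|\Phi_J-\Phi|\le\alpha$ on $[0,T]$. Then choose $\delta_0\le\varepsilon_1/(JT)$.

### 6.1. The intensity of the window

All densities are with respect to $Q$. For a small $M$, let $\lambda^M$ be the average over $i$ of the density of $e_i$ given $(P,M)$. Convexity and (2) give
$$m\,\mathrm E\langle\Phi(\lambda^M)\rangle\le\sum_i\kappa_i+\mathrm H(M).\tag{9}$$
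By Lemma 1, choose a small $M_0$ maximizing $\lim\mathrm E\langle\Phi(\lambda^{M_0})\rangle$. Put $\lambda=\lambda^{M_0}$, and let $\lambda_i$ be the density of $e_i$ given $(P,M_0,e_{<i})$.

**Lemma 8.** *(a) For every interval $I\subset[m]$ with $\lim|I|/m>0$,*
$$\lim\operatorname{avg}_{i\in I}\mathrm E\langle\Phi(\lambda_i)\rangle\le K,\qquad\lim\operatorname{avg}_{i\in I}\mathrm E\langle|\lambda_i-\lambda|\rangle\le\alpha.$$

*(b) In every mirror coupling, $\mathrm E\langle|\lambda-\lambda'|\rangle\to0$.*

*Proof.* (a) The terms $\mathrm I(e_i;M_0\mid P,e_{<i})$ sum to at most $\mathrm H(M_0)=o(N)$. This gives the first bound.

Let $\lambda^\circ$ be the common density of the $e_i$ given $P$. The expected relative entropy of $\lambda_i$ with respect to $\lambda^\circ$ is
$$\kappa_i-\kappa_1+\mathrm I(e_i;M_0\mid P,e_{<i}).$$
By Pinsker's inequality, $\lim\operatorname{avg}_{I}\mathrm E\langle|\lambda_i-\lambda^\circ|\rangle\le\sqrt{2\zeta}$. Taking $I=[m]$ and conditioning on $(P,M_0)$ gives the same bound for $\lambda-\lambda^\circ$. Finally, $2\sqrt{2\zeta}<\alpha$.

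(b) For a small $M$, the expected relative entropy of $\lambda^{(M_0,M)}$ with respect to $\lambda$ equals the increase in $\mathrm E\langle\Phi\rangle$. This tends to zero by maximality.

The window is the same in $X$ and $X'$. Condition it on $P$, $M_0$, $M_0'$ and the small variable relating $P$ to $P'$. By Pinsker's inequality, the resulting average density is close to both $\lambda$ and $\lambda'$. ∎

### 6.2. Describing the intensity by labels

Let $\lambda^*$ be $\lambda$ truncated to $[\alpha,T]$.

**Lemma 9.** *There is a simple kernel $W=w(C_a,Y_{u_1},\dots,Y_{u_r})$, determined by $\lambda$ and with values in $[\alpha,T]$, such that:*

*(a) $\lim\mathrm E|\langle(\lambda^*-W)g\rangle|\le\alpha$ for every simple kernel $g$ with $|g|\le1$.*

*(b) $Y$ is stable. For every mirror coupling and every $t>0$, we have $|W-W'|\le t$ on all constraints that avoid two random sets: a set of templates of expected $\mu$-measure $o(1)$, and a set of literals of expected size $o(N)$.*

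*Proof.* Give each fibre its uniform probability measure. Regard $\lambda^*(a,\cdot)$ as the kernel of an operator $\Lambda_{a,i}$ from functions of the other $r-1$ literals to functions of $u_i$. For a fibre $O$, let $A_O$ be the mean of $\Lambda_{a,i}\Lambda_{a,i}^*$, where $a\sim\mu$ and a uniform $i$ are conditioned on the fibre of $\ell_i$ being $O$. This operator is positive semidefinite. Its kernel, and hence its trace, is at most $T^2$.

Let $\chi_\theta$ be zero below $\theta/2$, one above $\theta$, and linear in between. Let $\Pi_\theta$ act on functions on $\mathcal A$ by applying $\chi_\theta(A_O)^2$ in each of the $r$ literals. These are commuting positive contractions, and they increase as $\theta$ decreases. Thus $\lim\mathrm E\langle\lambda^*\,\Pi_\theta\lambda^*\rangle$ is monotone and bounded. We can therefore fix $\theta$ so that, for all $\theta'<\theta$,
$$\lim\mathrm E\big\langle((\Pi_{\theta'}-\Pi_\theta)\lambda^*)^2\big\rangle\le\lim\mathrm E\big\langle\lambda^*(\Pi_{\theta'}-\Pi_\theta)\lambda^*\big\rangle\le\alpha^2/4.$$

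Let $g=f_0(a)\prod_if_i(u_i)$, with all factors bounded by one. Expand $1-\Pi_{\theta'}$ as a telescoping sum over the $r$ literals. In the $i$th term, $f_i$ is replaced by $(1-\chi_{\theta'}(A_O)^2)f_i$, on which the quadratic form of $A_O$ is at most $\theta'$. Cauchy–Schwarz gives
$$|\langle g\,(1-\Pi_{\theta'})\lambda^*\rangle|\le r^{3/2}\sqrt{\theta'}.$$
Approximating by products and letting $\theta'\to0$, we obtain for every simple kernel $g$
$$\lim\mathrm E|\langle(\lambda^*-\Pi_\theta\lambda^*)g\rangle|\le\tfrac\alpha2\big(\lim\mathrm E\langle g^2\rangle\big)^{1/2}.\tag{10}$$

Put $l=\lceil2T^2/\theta\rceil$. The rank and the diagonal entries of $\chi_\theta(A_O)^2$ are at most $l$. Its kernel can thus be written as $Y_u\cdot Y_{v}$, with $Y_u\in\mathbf R^l$ and $|Y_u|^2\le l$. Then
$$\Pi_\theta\lambda^*(e)=C_a\cdot\bigotimes_iY_{u_i},\qquad C_a=\operatorname{avg}_{v_1,\dots,v_r}\lambda^*(a,v_1,\dots,v_r)\bigotimes_iY_{v_i}.\tag{11}$$
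This is a simple kernel. Let $W$ be its truncation to $[\alpha,T]$.

The simple kernel $g_0=\Pi_\theta\lambda^*-W$ satisfies $(\Pi_\theta\lambda^*-\lambda^*)g_0\ge g_0^2$ pointwise. By (10), $\lim\mathrm E\langle g_0^2\rangle\le\alpha^2/4$. Another use of (10) gives (a).

For (b), Lemma 8(b) shows that $\|A_O-A_O'\|_{\mathrm{HS}}\to0$ in mean, with fibres weighted by size. A Lipschitz function of a symmetric operator is Lipschitz in the Hilbert–Schmidt norm. The same convergence therefore holds for $\chi=\chi_\theta(A_O)$ and $\chi'=\chi_\theta(A'_O)$. By polar decomposition,
$$\min_{R\text{ orthogonal}}\operatorname{avg}_{u\in O}|Y'_u-RY_u|^2=\operatorname{tr}\chi^2+\operatorname{tr}\chi'^2-2\|\chi\chi'\|_{\mathrm{tr}}\le\|\chi-\chi'\|_{\mathrm{HS}}^2.$$
So $Y$ is stable. By (11), $C'_a$ is close in mean to the image of $C_a$ under the same orthogonal maps. The inner product in (11) is invariant under these maps. Markov's inequality and uniform continuity now give (b). ∎

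Since $\Phi(x)\ge(x-T)^+\log T$, inequality (9) gives $\lim\mathrm E\langle(\lambda-T)^+\rangle\le K/\log T$. For $p\in[\alpha,T]$, we also have
$$(\lambda^*-\lambda)\log p\le\alpha\log T+(\lambda-T)^+\log(1/\alpha).$$
With Lemma 9(a), it follows that for all simple kernels $g$ and $p$ with $|g|\le1$ and $\alpha\le p\le T$,
$$\lim\mathrm E|\langle(W-\lambda)g\rangle|\le\varepsilon_1,\qquad\lim\mathrm E\langle(W-\lambda)\log p\rangle\le\varepsilon_1.\tag{12}$$

### 6.3. The new stage

Add $Jm$ fresh slots, and add fresh uniform variables $v_i\in[0,1]$ to $\omega$. Accept the $i$th new slot if $v_i\le W/J$, with $W$ evaluated at the constraint it represents.

*Stability.* Fix $t>0$. The empirical law of the templates of the new slots is within $o(1)$ of $\mu$ in total variation, because $N/|\operatorname{supp}\mu|\to\infty$. By (4) and Lemma 9(b), all but $o(N)$ acceptance thresholds change by at most $t$ in a mirror coupling. The probability that $v_i$ lies within $t$ of its threshold in $X$ is at most $2t$. Letting $t\to0$ proves stability.

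*Part (c).* Given $(\phi,W)$, the count $m_b$ is binomial with mean $(m/k)\langle W\rangle_b$ and variance $O(n)$. Apply Lemma 3, and then (12) with $g=1$.

*Part (b).* The function $g(e)=e(\sigma)$ is a simple kernel with stable labels, and it is determined by $P$. The expected value of the window is $m\,\mathrm E\langle\lambda g\rangle$. That of the new constraints is $m\,\mathrm E\langle Wg\rangle_\phi$. By Lemma 3 and (12), these differ by at most $B\varepsilon_1m+o(N)$.

For degrees, make the same comparison with
$$g(e)=\sum_i\big(\mathbf 1\{\deg u_i=d-1\}-\mathbf 1\{\deg u_i=d\}\big),$$
where degrees are taken in the instance without the window. The labels $\min(\deg u,d+1)$ are stable.

When constraints are added one at a time, $g(e)$ is the change in the number of sites of degree $d$, unless $e$ repeats a site or meets an earlier added constraint. These exceptions have measure $O(J\delta)+o(1)$, under both $Q$ and the slot law. They therefore affect $O(JT\delta)m+o(N)$ new constraints in expectation. For the window there is the additional term $\sum_i\mathrm E\langle|\lambda_i-\lambda^*|\rangle=O(\varepsilon_1m)$. By the choice of $\delta_0$, all errors are $O(\varepsilon_1m)$.

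*Part (a) for $\mathrm{KL}(\sigma,D)$.* Given $(P,M_0)$, the new pairs of slots and bits are independent. By (2) and Lemma 3, they add at most
$$m\,\mathrm E\langle\Phi_J(W)\rangle_\phi\le m\big(\mathrm E\langle\Phi(W)\rangle+\alpha+o(1)\big).$$
By (12) and (8) with $p=W$,
$$\lim\mathrm E\langle\Phi(W)\rangle\le\lim\mathrm E\langle\Phi(\lambda)\rangle+\varepsilon_1.$$
Removing the window subtracts $\sum_i\kappa_i$. By (9), the net increase is at most $2\varepsilon_1m+o(N)$.

### 6.4. Completing the proof of Lemma 7

It remains to bound $\mathrm{KL}(D)$. For $s,t\in[0,1]$, let $D_{s,t}$ consist of $D^-$, the first $\lfloor sJm\rfloor$ new slots with their bits, and the first $\lfloor tm\rfloor$ constraints of the window. Put
$$\Theta(s,t)=\lim\frac{\mathrm{KL}(D_{s,t})-\mathrm{KL}(D^-)}m.$$
We will show that $\Theta(1,0)\le\Theta(0,1)+3\varepsilon_1$.

The function $\Theta$ is Lipschitz. In $s$, this holds because $\Phi_J$ is bounded on $[0,T]$. In $t$, it follows from Lemma 8(a), since the new slots and bits are independent of the window given $(P,M_0)$.

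Form $\mathcal V(s,t)=\mathcal V(D_{s,t})$ from the labels $Y$ of $W$. It is bounded and nondecreasing in both variables, and so is continuous almost everywhere. Fix an interior point at which $\Theta$ is differentiable and $\mathcal V$ is continuous. Take $M$, $\nu$ and $p$ as in (6) for $D_{s,t}$. By Lemma 6(a), $p$ has stable labels.

*The derivative in $s$.* Consider a slot added between $s$ and $s+h$, and let $D_1$ be the data before it. The slot is independent of $(D_1,M,W)$. By (2), the slot and its bit add at most
$$J^{-1}\,\mathrm E\big\langle\Phi_J(\mathrm E[W\mid D_1,M])\big\rangle_\phi$$
to the relative entropy. By Lemma 6(b), the conditional expectation is within $\varrho(\mathcal V(s+h,t)-\mathcal V(s,t))+o(1)$ of $p$ in mean. This is uniform over the slots, since the lemma applies to the worst one at each index $j$. Let $h\to0$ and apply Lemma 3 to obtain
$$\partial_s\Theta\le\lim\mathrm E\langle\Phi(p)\rangle+\alpha.\tag{13}$$

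*The derivative in $t$.* Conditioning on $M$ changes the total contribution of the window constraints by at most $\mathrm H(M)=o(N)$. By (8), a constraint $e_i$ with $i>tm$ then contributes at least
$$\mathrm E\log p(e_i)-\mathrm E\langle p\rangle+1.$$
The kernel $p$ is a function of $(P,M_0,e_{<i})$ and of variables independent of $(P,M_0,e_1,\dots,e_m)$. Hence $\mathrm E\log p(e_i)=\mathrm E\langle\lambda_i\log p\rangle$.

Average over $tm<i\le(t+h)m$. By Lemma 8(a) and (12), the average of this last expression is at least $\mathrm E\langle W\log p\rangle-2\varepsilon_1-o(1)$. Lemma 6(b), with $D_1=D_{s,t}$, gives $\mathrm E\langle W\log p\rangle=\mathrm E\langle p\log p\rangle+o(1)$. Thus
$$\partial_t\Theta\ge\lim\mathrm E\langle\Phi(p)\rangle-2\varepsilon_1.\tag{14}$$

By (13) and (14), $\partial_s\Theta-\partial_t\Theta\le3\varepsilon_1$ almost everywhere. Integrate along $s+t=x$ for almost every $x<1$, and let $x\to1$. This proves Lemma 7, and with it Theorems 4 and 5. ∎

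## 7. Completing the proofs of Theorems 1–3

We use the standard interpolation step [11, 15] in the following form.

**Lemma 10.** *Let $\mu_1,\mu_2$ be models on the same sites. Suppose that all constraints satisfy $e^{a}=e^{b_0}(1-f_a)$, with $|f_a|<1$ and a common $b_0$. Suppose also that there are $\delta_p\ge0$ with*
$$\mathrm E_{\mu_1}\prod_{j\le p}f_a(\sigma^j)\le\mathrm E_{\mu_2}\prod_{j\le p}f_a(\sigma^j)+\delta_p$$
*for all $p$ and all configurations $\sigma^1,\dots,\sigma^p$. Then $F(\mu_1)\ge F(\mu_2)-c\sum_p\delta_p/p$.*

*Proof.* Replace the constraints one at a time. Adding $a$ changes $\log Z$ by
$$b_0-\sum_p\frac1p\,\mathrm E\prod_{j\le p}f_a(\sigma^j),$$
where the $\sigma^j$ are independent Gibbs samples for the other constraints. Average over $a$. ∎

### 7.1. Proof of Theorem 1

(a) Take $\Gamma$ trivial. Given $p$ configurations on $V\times[k]$, let $\rho_x$ be their joint empirical law on $\{x\}\times[k]$. By (1) and regularity,
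$$\mathrm E\,\mathcal Q_p(\rho_{x_1},\dots,\rho_{x_r})\le\operatorname{avg}_x\mathcal Q_p(\rho_x,\dots,\rho_x).$$
The right side corresponds to the model that places each constraint inside one uniformly chosen set $\{x\}\times[k]$. This model is a disjoint union of mean-field instances with binomial numbers of constraints, so its free energy is $F_k+O(k^{-1/2})$. Lemma 10 gives $\limsup_kF(\mu^{\Gamma,k})\ge F_\infty$. Now apply Theorem 4.

(b) Let the maximum cut contain a fraction $1/2+\delta$ of the edges. Rounding a function $g:V\to[-1,1]$ to independent signs shows that the edge average of $g(x)g(y)$ is at least $-2\delta$.

Given $p$ configurations on $V$, let $\rho_x$ be the point mass at their values at $x$, and let $\bar\rho=\operatorname{avg}_x\rho_x$. The average of $\mathcal Q_p(\rho_x,\rho_y)$ over directed edges equals $\mathcal Q_p(\bar\rho,\bar\rho)$ plus the average of $\mathcal Q_p(\rho_x-\bar\rho,\rho_y-\bar\rho)$.

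By (1), the symmetric part of $\mathcal Q_p$ is positive semidefinite on measures of total mass zero. Diagonalizing it bounds the second term below by $-C_p\delta$. That term is also at least $-2(\max|f|)^p$. If $\delta\to0$, Lemma 10 and dominated convergence give $F(\mathcal H_j)\le F_{|V|}+o(1)$. Together with (a), this proves convergence.

Conversely, suppose that along a subsequence the maximum cut contains a fraction at least $1/2+\delta$, with $\delta>0$ fixed. Use the cut interaction with $q=2$ and no field. Then $F(\mathcal H_j)\ge-c\beta(1/2-\delta)$, while Jensen's inequality gives
$$F_\infty\le\log2+c\log\frac{1+e^{-\beta}}2.$$
The first bound exceeds the second if $\beta$ is small and then $c$ is large. ∎

### 7.2. Proof of Theorem 2

Let $\Gamma$ be the automorphism group of $\mathcal H_j$. Then $F(\mu^{\Gamma,k})=F_{nk}$. Adding one site changes $NF_N$ by $O(1)$, since it requires changing only $O(1)$ constraints in expectation. Hence $\limsup_kF_{nk}=F_\infty$, and Theorem 4 applies. ∎

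### 7.3. Proof of Theorem 3

Write $F_n(t)$ and $F_n^{\mathrm{bal}}(t)$ for the unrestricted and restricted free energies. In the regular case we work with the configuration model, with $c=d/2$ and $dn$ even. A switching changes either log-partition function by $O(1)$, so both are concentrated by Azuma's inequality. The probability of simplicity is bounded below [23]. The conclusions therefore pass to simple graphs.

It suffices to prove
$$F_n(t)\le F_n(1)+o(1),\qquad\liminf_nF_n^{\mathrm{bal}}(t)\ge\limsup_NF_N(1).$$

*The upper bound.* Let $\bar\rho$ be the average of $\rho$ under simultaneous permutations of the colours. Up to the factor $(1-e^{-\beta})^p$,
$$\mathcal Q_p(\rho,\rho)=(1-t)\|\rho\|_2^2+t\|\bar\rho\|_2^2\ge\|\bar\rho\|_2^2.$$
For independent edges, Lemma 10 gives the bound.

In the configuration model, first leave out $\lfloor\sqrt n\rfloor$ random edges. Given all other retained edges, an edge is a uniform pair of unused half-edges. It is therefore within $O(n^{-1/2})$ of a pair of independent identically distributed endpoints. The proof of Lemma 10 applies with total error $O(\sqrt n)$.

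*The lower bound.* Let $\mu$ be the model with independent uniform endpoints and parameter $t$. It is $1/n$-diffuse. Let $\Gamma$ consist of all permutations of the sites, combined with simultaneous permutations of the colours. Then $\mu^{\Gamma,k}$ is the model with $t=1$ on $N=nk$ sites.

Draw $G$ from that model. In the regular case, condition all degrees to equal $d$, which gives the configuration model. Then $\mathrm{KL}(G)=(I+o(1))N$, where $I=0$ for independent edges and $I=-\log(e^{-d}d^d/d!)$ for regular graphs. Let $\sigma$ be a Gibbs sample and apply Theorem 5.

Below, $o(1)$ refers to $k\to\infty$, then $n\to\infty$, then $\varepsilon\to0$. By Theorem 5(c), we can balance $\tilde\sigma$ by recolouring $o(n)$ vertices in expectation, chosen at random from the oversized classes. This changes the expected value and the entropy given $\tilde G$ by $o(n)$. Write $\Lambda$ for the restricted log-partition function. As in (3),
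$$\mathrm E\Lambda(\tilde G)/n\ge F_N(1)+\mathrm{KL}(\tilde G)/n-I-o(1).\tag{15}$$
For independent edges, Marton's inequality now gives $F_n^{\mathrm{bal}}(t)\ge F_N(1)-o(1)$.

In the regular case, put $\mathrm{dev}=\sum_x|\deg x-d|$ and $\bar\Lambda=nF_n^{\mathrm{bal}}(t)$. Under the reference law the degree sequence is multinomial. The regular sequence is the most likely one, with probability $e^{-(I+o(1))n}$.

Given its degrees, the graph is a configuration model. By reassigning half-edges, the conditional mean of $\Lambda$ is at most $\bar\Lambda+C\,\mathrm{dev}$. Azuma's inequality bounds its centred log-moment generating function by $C\theta^2n$. Sum over degree sequences. For $\theta\in[0,1]$ and $b>C$, we get
$$\frac1n\log\mathrm E_{\mathrm{ref}}\,e^{\theta(\Lambda-\bar\Lambda)-b\,\mathrm{dev}}\le-I+C\theta^2+\frac2{e^{b-C}-1}+o(1).$$

The degrees of $\tilde G$ sum to $dn$, so Theorem 5(b) gives $\mathrm E\,\mathrm{dev}(\tilde G)\le2d\varepsilon n$. Take $b=\varepsilon^{-1/2}$. The variational formula for relative entropy yields
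$$\theta\,\frac{\mathrm E\Lambda(\tilde G)-\bar\Lambda}n\le\frac{\mathrm{KL}(\tilde G)}n-I+C\theta^2+o(1).$$
With $\theta=0$, this and Theorem 5(a) show that $\mathrm{KL}(\tilde G)/n=I+o(1)$. Small positive $\theta$ then gives $\mathrm E\Lambda(\tilde G)\le\bar\Lambda+o(n)$. By (15), we again have $F_n^{\mathrm{bal}}(t)\ge F_N(1)-o(1)$.

Finally, adding a bounded number of vertices changes $NF_N(1)$ by $O(1)$. In the configuration model, this follows by deleting those vertices and re-pairing the freed half-edges. The limsup over multiples of $n$ is thus the full limsup. ∎

## 8. More results

For constraints of any arity, there is a natural geometric model in which the host has no effect on the limit.

**Theorem 6.** *Let $\mathcal H_j$ be any regular graphs with degrees tending to infinity. Place each constraint on $r$ independent uniform neighbours of a uniform vertex. For every repulsive interaction, the free energy converges to $F_\infty$.*

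*Proof.* The model is $1/\Delta$-diffuse, so the proof of Theorem 1(a) gives the lower bound. Applying (1) to independent copies of a random measure shows that $\rho\mapsto\mathcal Q_p(\rho,\dots,\rho)$ is convex. The empirical laws on neighbourhoods average to the global empirical law. Jensen's inequality and Lemma 10 therefore bound the free energy above by $F_{|V|}$. ∎

Random $r$-SAT, with penalty $\beta$ for each violated clause, is repulsive. Its form is $\mathcal Q_p=(1-e^{-\beta})^p\prod_iq(\rho_i)$, where $q(\rho)$ is half the mass that $\rho$ gives to constant strings. Condition (1) is then the inequality of arithmetic and geometric means. Thus, in the geometric model of Theorem 6, the optimal fraction of satisfied clauses has the usual mean-field limit. This includes hypercubes and tori of growing dimension.

## 9. Summary

In the objective method, endogeny supplies a local rule that carries a solution from one graph to another. Here a joint law of instance and solution is carried across instead, and no recursive distributional equation has to be solved.

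- The source is the mean-field version of the model on $k$ copies of the sites, and the target is $k$ separate copies of the model.
- A short window of constraints is nearly independent given the solution and the other data. Its intensity is described by bounded labels (Lemmas 8 and 9).
- These labels and their posterior laws are stable, so they cannot distinguish the geometry from the mean field (Lemmas 3 and 6).
- The window can therefore be replaced with almost no loss of value and almost no gain in relative entropy (Lemma 7).

Several questions remain open. The proof gives no rate in $\eta$ and does not evaluate $F_\infty$. It controls optima only up to $o(n)$, so it does not compare thresholds for exact colourability. We do not know whether transitivity can be removed from Theorem 2, or whether Theorem 4 is an asymptotic equality when $\Gamma$ is trivial. The ferromagnetic half of the conjecture of [24], which concerns minimum bisection, is not proved here.
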